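\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\M}{\mathcal M}
\newcommand{\F}{\mathcal F}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\begin{center}
\Large\bf Blinded sample size determination for augmented restricted mean survival time tests under arbitrary alternatives and allocation ratios
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
Running title: Blinded sample size for RMST tests
\end{center}

\begin{abstract}
The power of a covariate-augmented test for the difference in restricted mean survival time (RMST) depends on both treatment groups. Hattori and Uno approximated it by a formula that can be evaluated with blinded data, assuming that the two hazard functions approach each other. We determine what blinded data can guarantee without this assumption. We first give an exact variance formula for every alternative and allocation ratio. If censoring is independent of treatment, outcome and covariates, it shows that their formula is always conservative under equal allocation. Under $r:1$ allocation their formula can understate the variance by any factor below $r$, even for identical survival curves. Next, for simple randomization, we construct a blinded rule that guarantees the level and the target power, uniformly over a nonparametric model that lets censoring depend on the covariates. Its sample size is asymptotically minimax among rules based on a consistent plug-in estimate or on a small pilot. Finally, for permuted blocks, we construct a blinded rule that asymptotically attains the target power exactly, for every allocation ratio and with censoring that may differ between the groups.
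\end{abstract}

\section{Introduction}

A trial analyzed by the logrank test is usually sized by its number of events, which can be counted without breaking the blind \cite{Schoenfeld}. When hazards are not proportional, the difference in restricted mean survival time (RMST) is an attractive measure of the treatment effect, because its meaning does not rest on a model \cite{Royston,Uno}. It is harder to design for. The variance of its estimator involves both survival curves, and the standard calculations ask the investigator to supply them \cite{Luo,Eaton}. Augmenting the estimator with baseline covariates lowers the variance \cite{Tian}, but brings in further unknown quantities. One remedy is to recalculate the sample size within an adaptive group sequential design \cite{Herrmann}.

Hattori and Uno \cite{HU} proposed a remedy that keeps the blind. Under local alternatives, in which the log hazard ratio is of order $n^{-1/2}$ at all times, they expressed the power of the augmented test through quantities that do not involve the treatment indicator. They then estimated these quantities from pooled mid-trial data. A small RMST difference, however, does not force the curves to be close. The curves may cross, and the treatment may change the prognostic value of the covariates. Their result says nothing about the first situation, and we show that its extension to unequal allocation fails in the second.

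More is known for uncensored outcomes. The pooled variance exceeds the within-group variance by a multiple of the squared effect \cite{Gould,Kieser}. Kanata et al.\ \cite{Kanata} used the corresponding identity for a misspecified analysis of covariance under equal allocation. It is also known that pooling gives the groups the wrong weights under unequal allocation \cite{Bartlett}. Xu et al.\ \cite{Xu} recently developed a general asymptotic theory of blinded recalculation, for models in which finitely many blinded parameters and the target effect determine both groups. No such determination is available in the nonparametric setting that motivates the RMST.

In this paper we remove the local alternative. We obtain the exact variance for every allocation ratio (Theorem 1), and a dual formula for the largest variance compatible with the blinded data (Theorem 2). The latter is a bound on the components of a mixture, in the spirit of Horowitz and Manski \cite{Horowitz}. We then ask whether a blinded review can deliver the target power at every alternative. The answer depends on the randomization. Under simple randomization the power can be guaranteed but in general not matched, and we find the minimax sample size (Theorem 3). Under permuted blocks it can be matched, without a common censoring distribution (Theorem 4). The idea of using blocks to estimate a variance blindly is due to earlier authors; see \cite{Xing,Miller} for the uncensored case.

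Section 2 defines the tests, Section 3 gives the power formulas, and Section 4 gives the sample size rules. Section 5 contains three explicit examples, and Section 6 discusses limitations. The proofs are in the Appendix. Our references to the details of \cite{HU} concern the preprint of December 2022.

\section{RMST-based tests}

\subsection{Setting and the unadjusted estimator}

Let $T$ be the failure time, $C$ the censoring time, $V$ a vector of baseline covariates and $Z\in\{0,1\}$ the treatment. The allocation probabilities are $\pi_1=\pi$ and $\pi_0=1-\pi$. Follow-up beyond the truncation time $\tau$ plays no role, so we put
\[
U=\min(T,\tau),\qquad X=\min(U,C),\qquad \Delta=I(U\le C),
\]
and call $O=(X,\Delta,V)$ a record. Let $P_z$ be its law in group $z$. We call $(P_1,P_0)$ a \emph{pair} and $P=\pi_1P_1+\pi_0P_0$ its \emph{blinded law}. The integral of $f$ under a law $R$ is written $Rf$.

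Under \emph{simple randomization} the assignments are independent. Under \emph{permuted blocks}, each consecutive block of $\ell$ subjects contains $\ell\pi$ treated subjects in uniformly random order, independently across blocks. In both cases the records are independent given the assignments, with laws $P_{Z_i}$.

The first four of the following conditions are those of \cite{HU}. All of them refer to the times truncated at $\tau$.
\begin{align*}
&\textbf{Condition 1:}\ \ V\perp Z. &&\textbf{Condition 2:}\ \ C\perp T\mid Z.\\
&\textbf{Condition 3:}\ \ C\perp Z. &&\textbf{Condition 4:}\ \ C\perp T\mid Z,V.\\
&\textbf{Condition 5:}\ \ C\perp (T,V)\mid Z.
\end{align*}
We fix constants $K<\infty$ and $\kappa\in(0,1)$, and assume throughout that:
\begin{itemize}
\item $U$ and $C$ have no atoms in $[0,\tau)$;
\item the components of $V$ are bounded by $K$ in absolute value, and the eigenvalues of $\Var(V)$ are at least $\kappa$;
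\item $P_z(X=\tau)\ge\kappa$ for $z=0,1$.
\end{itemize}
Let $\M_2$ be the set of pairs that can arise under Conditions 1 and 2. Let $\M_3$ be the set that can arise under Conditions 1--3, and $\M_5$ the set that can arise under Conditions 1--3 and 5. Thus $\M_5\subset\M_3\subset\M_2$. Condition 5 implies Condition 4, which none of our theorems assumes separately.

It is convenient to regard estimators as functionals of a law $R$ of $O$. Put $N(t)=I(X\le t,\Delta=1)$, $Y(t)=I(X\ge t)$ and $y(t)=RY(t)$. Let $d\Lambda=R(dN)/y$, let $S$ be the product-limit survival function of $\Lambda$, and let $A(t)=\int_t^\tau S(s)\,ds$. Define
\[
\theta(R)=A(0),\qquad
\phi_R=-\int_0^\tau\frac{A}{y}\,(dN-Y\,d\Lambda),\qquad
q(R)=\int_0^\tau\frac{A^2}{y}\,d\Lambda .
\]
A subscript $z$ indicates evaluation at $P_z$. The RMST difference is $\theta=\theta_1-\theta_0$. If $\PP_{z,n}$ is the empirical law of group $z$ among the first $n$ subjects, then $\theta(\PP_{z,n})$ is the area under the Kaplan--Meier curve. Its influence function is $\phi_z$, which has variance $q_z$.

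\subsection{The augmented test}

Let $b(R)=R(\phi_RV)$, and let $\Sigma(R)$ be the covariance matrix of $V$ under $R$. For a pair, put $b=\pi_0b_1+\pi_1b_0$, $\Sigma=\Sigma(P)$ and
\begin{equation}\label{v}
v=v(P_1,P_0)=\pi_0q_1+\pi_1q_0-b^T\Sigma^{-1}b .
\end{equation}
Let $\hat b$, $\hat\Sigma$ and $\hat v$ be these functionals at $(\PP_{1,n},\PP_{0,n})$, and let $\bar V_z$ be the covariate mean in group $z$. The augmented estimator is
\[
\hat\theta_{aug}=\theta(\PP_{1,n})-\theta(\PP_{0,n})-\hat b^T\hat\Sigma^{-1}(\bar V_1-\bar V_0).
\]
Up to negligible terms, it is the estimator of \cite{Tian,HU} with an intercept among the covariates. Taking $V$ empty gives the unadjusted estimator.

The asymptotic variance of $\sqrt n(\hat\theta_{aug}-\theta)$ is $v/(\pi_1\pi_0)$. The test rejects $\theta=0$ when $(n\pi_1\pi_0/\hat v)^{1/2}|\hat\theta_{aug}|>z_{1-\alpha/2}$. Its power is asymptotically
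\begin{equation}\label{power}
\Psi\{(n\pi_1\pi_0/v)^{1/2}\theta\},\qquad \Psi(x)=\Phi(x-z_{1-\alpha/2})+\Phi(-x-z_{1-\alpha/2})
\end{equation}
(Lemma 2). Let $x_\beta>0$ solve $\Psi(x_\beta)=1-\beta$, where $1-\beta>\alpha$ is the target power. The sample size needed to detect a difference $\delta>0$ is then
\[
n(v)=\frac{x_\beta^2\,v}{\pi_1\pi_0\,\delta^2}.
\]

\section{Power formulas for arbitrary alternatives}

The blinded calculation of \cite{HU} replaces $v$ in \eqref{power} by
\[
B(P)=q(P)-b(P)^T\Sigma(P)^{-1}b(P).
\]
In their notation this is $\pi(1-\pi)\tilde\sigma_1^2-e_2$.\footnote{Their preprint prints the variance reduction as $\pi(1-\pi)e_2$. The calculation in its Appendix C gives $e_2/\{\pi(1-\pi)\}$, and we use that reading.}

\subsection{An exact formula}

Under Condition 3, let $G(t)=\Pr(C\ge t)$ and $\Lambda_C=-\log G$. With $N^C(t)=I(X\le t,\Delta=0)$, define
\[
M^C(t)=N^C(t)-\int_0^tY\,d\Lambda_C,\qquad J(k)=\int_0^\tau\frac{k}{G}\,dM^C
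\]
for a bounded function $k$. Let $\mu_z(t)=t+A_z(t)/S_z(t)$, which is the mean of $U$ among survivors at time $t$ in group $z$. A dagger indicates evaluation at
\[
P^\dagger=\pi_0P_1+\pi_1P_0,
\]
the mixture in which the allocation probabilities are exchanged. Finally, put $r=\max(\pi_1/\pi_0,\pi_0/\pi_1)$ and
\[
\Gamma=\pi_1\pi_0\Big\{\theta^2+\int_0^\tau\frac{S_1S_0}{S^\dagger}(\mu_1-\mu_0)^2\,d(1/G)\Big\},\qquad
\gamma=\sum_z\pi_{1-z}\,P_z\{VJ(\mu^\dagger-\mu_z)\}.
\]

\begin{theorem}
\textup{(a)} For every pair in $\M_3$,
\[
v=q(P^\dagger)-\Gamma-\{b(P^\dagger)-\gamma\}^T\Sigma^{-1}\{b(P^\dagger)-\gamma\}.
\]
\textup{(b)} For every pair in $\M_5$, we have $\gamma=0$ and $v=B(P^\dagger)-\Gamma$. In particular, if $\pi=1/2$, then $v=B(P)-\Gamma\le B(P)-\theta^2/4$.

\noindent\textup{(c)} For every pair in $\M_5$ and every $\pi$,
\[
v\le r\{B(P)-\pi_1\pi_0\theta^2\}.
\]
No smaller constant than $r$ is valid for all $\kappa$, even among pairs with $S_1=S_0$.
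\end{theorem}

Under a local alternative, $\Gamma$ and $\gamma$ tend to zero, so $v=B(P^\dagger)+o(1)$. For $\pi=1/2$ this is the result of \cite{HU}. For other $\pi$ it shows that the relevant law is $P^\dagger$ and not $P$; see Section 5.1.

Without censoring, the identity for $\pi=1/2$ in (b) is the one used in \cite{Kanata}. Censoring adds the integral in $\Gamma$. This term is in general not determined by $P$ and $\theta$, but it is nonnegative. Section 5.2 shows that Conditions 1--4 do not suffice for $v\le B(P)$ under equal allocation.

\subsection{The largest variance compatible with the blinded data}

Let $\M$ be $\M_3$ or $\M_5$. Let $\M(P,\theta)$ be the set of its pairs with blinded law $P$ and RMST difference $\theta$, and define
\[
v^*(P,\theta)=\sup\{v(P_1,P_0):(P_1,P_0)\in\M(P,\theta)\}.
\]
The set $\M(P,0)$ always contains $(P,P)$, so $v^*(P,0)\ge B(P)$.

In $\M_5$ the supremum is the value of a convex program. The pooled law $Q$ of $(U,V)$ is determined by $P$ through $Qf=P\{\Delta f(X,V)/G(X)\}$. Center $V$ so that $QV=0$, and put
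\begin{align*}
L(a,k,\nu,c)={}&(U-a-c^TV)^2+\int_0^\tau\{U-k(t)\}^2I(U>t)\,d(1/G)(t)\\
&+\nu\{G(\tau)I(U=\tau)-\kappa\}.
\end{align*}

\begin{theorem}
Let $\M=\M_5$, and suppose that $\M(P,\theta)$ is not empty. Then
\[
v^*(P,\theta)=\inf\Big(Q\Big[\max_{z=0,1}\Big\{\frac{\pi_{1-z}}{\pi_z}L(a_z,k_z,\nu_z,c)+(z-\pi)\{\lambda U+g(V)\}\Big\}\Big]-\lambda\pi_1\pi_0\theta\Big).
\]
The infimum is over real $a_0,a_1,\lambda$, nonnegative $\nu_0,\nu_1$, vectors $c$, and bounded measurable functions $k_0,k_1,g$. If $\pi=1/2$, then $v^*(P,0)=B(P)$.
\end{theorem}

Every choice of these variables gives an upper bound for $v$ that involves only the blinded law and the effect size. Section 5.3 evaluates $v^*$ in closed form for one distribution.

\section{Sample size calculation}

A review takes place after the first $m$ subjects. As in \cite{HU}, their records are the ones that will enter the final analysis. Let $\PP_m$ be the empirical law of these records. A \emph{blinded rule} chooses the final sample size $\hat n\ge m$ without using the assignments. For a blinded variance estimate $\tilde v$, the \emph{rule based on} $\tilde v$ is $\hat n=\max\{m,\lceil n(\tilde v)\rceil\}$.

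We let $\delta\to0$ and $m\to\infty$, with no relation between the two. The groups are not required to approach each other. A rule is \emph{valid} on a model if, for every $v_0>0$ and uniformly over the pairs of the model with $v\ge v_0$, the final test satisfies
\[
\Pr(\text{reject})\to\alpha\ \text{ when }\theta=0,\qquad
\Pr(\text{reject})\ge1-\beta-o(1)\ \text{ when }|\theta|\ge\delta .
\]
The null hypothesis here is equality of the RMSTs, so it includes crossing curves.

Both of our rules use fractional assignments. For $u\in[0,1]^m$ with $\sum_iu_i=m\pi$, let $R_1^u$ put mass $u_i/(m\pi_1)$ on $O_i$, and let $R_0^u$ put mass $(1-u_i)/(m\pi_0)$ on $O_i$. Their blinded law is $\PP_m$. On events where an estimate below is undefined, take $\hat n=m$; these events have probability tending to zero.

\subsection{Mid-trial determination under simple randomization}

Let $\M$ be $\M_3$ or $\M_5$. Choose a tolerance $\epsilon\to0$ with $\epsilon\sqrt m\to\infty$, for example $\epsilon=m^{-1/3}$. Let $\hat G$ and $\hat M^C$ be the pooled Kaplan--Meier and Nelson--Aalen versions of $G$ and $M^C$. Call $u$ \emph{admissible} if
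\begin{equation}\label{adm}
R_z^u(X=\tau)\ge\kappa-\epsilon\quad(z=0,1),\qquad |(R_1^u-R_0^u)f|\le\epsilon
\end{equation}
for all of the functions
\[
f=I(V\le x),\qquad f=\hat M^C(t),\qquad f=\Delta X/\hat G(X).
\]
For $\M_5$, replace $\hat M^C(t)$ by $I(V\le x)\hat M^C(t)$. These are finitely many linear constraints on $u$. They require balanced covariates, common censoring and a small RMST difference. Our estimate is the largest variance that an admissible assignment could produce:
\[
\hat v^*=\max\{v(R_1^u,R_0^u):u\text{ admissible}\}.
\]

\begin{theorem}
Assume simple randomization.

\noindent\textup{(a)} The rule based on $\hat v^*$ is valid on $\M$.

\noindent\textup{(b)} If the blinded law $P$ of a pair in $\M$ is held fixed, then $\hat v^*\to v^*(P,0)$ in probability.

\noindent\textup{(c)} Let $P$ be the blinded law of some pair in $\M$ with $\theta\ne0$. Let $\tilde n$ be a blinded rule such that, in probability under $P$, either $\tilde n/n_0\to1$ for a nonrandom sequence $n_0$, or $\tilde n/m\to\infty$. Suppose that for some $\eta>0$,
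\[
\Pr\big[\tilde n\le(1-\eta)\,n\{v^*(P,0)\}\big]\to1 .
\]
Then there are pairs in $\M$ with blinded law $P$ and $|\theta|=\delta$ along which the limit superior of the power is below $1-\beta$. Hence $\tilde n$ is not valid.

\noindent\textup{(d)} The rule based on $rB(\PP_m)$ is valid on $\M_5$.
\end{theorem}

Part (c) covers every rule based on an estimate that has a positive nonrandom limit. It also covers arbitrary rules when the pilot is a vanishing fraction of the trial. Among these, $n\{v^*(P,0)\}$ is therefore the minimax blinded sample size. It follows that a valid rule of this kind is overpowered at pairs whose variance is below $v^*(P,0)$.

For $\pi=1/2$, part (d) and Theorem 2 show that the rule of Hattori and Uno is valid and minimax on all of $\M_5$, and not only near $S_1=S_0$.

In $\M_5$ the maximization can be made concave. Put
\[
s_{zj}(t)=R_z^u\Big\{\frac{\Delta X^jI(X>t)}{\hat G(X)}\Big\},\qquad
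\tilde b=\sum_z\pi_{1-z}R_z^u\Big\{\frac{\Delta X(V-\PP_mV)}{\hat G(X)}\Big\},
\]
and $\psi_z=s_{z2}-s_{z1}^2/s_{z0}$. Replace $v(R_1^u,R_0^u)$ by
\begin{equation}\label{concave}
\sum_z\pi_{1-z}\Big\{\psi_z(0)+\int_{[0,\tau)}\psi_z\,d(1/\hat G)\Big\}-\tilde b^T\Sigma(\PP_m)^{-1}\tilde b .
\end{equation}
This is concave in $u$, because $s_{zj}$ and $\tilde b$ are affine in $u$. Theorem 3 holds unchanged for this version (Appendix D).

\subsection{Mid-trial determination under permuted blocks}

Now suppose that $m$ is a multiple of $\ell$, and that the review knows which records share a block. Let $\F$ be the class of indicators $I(V\le x,X\le t,\Delta=d)$, and write $\|R\|=\sup_{f\in\F}|Rf|$. Put $D=P_1-P_0$. Let $p=2$ if $\pi=1/2$ and $p=3$ otherwise, and let
\[
\omega_2=-\frac{\pi_1\pi_0}{\ell-1},\qquad \omega_3=\frac{2\pi_1\pi_0(1-2\pi)}{(\ell-1)(\ell-2)} .
\]
Define $\hat H(f_1,\dots,f_p)$ as the average of
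\[
\omega_p^{-1}\prod_{j=1}^p\{f_j(O_{i_j})-\PP_mf_j\}
\]
over all ordered $p$-tuples of distinct subjects in the same block. It estimates $\prod_jDf_j$. The variance is then estimated in three steps.
\begin{enumerate}
\item If $p=3$, put $\hat Df=\hat H(f,f,f)^{1/3}$. If $p=2$, let $f^*$ maximize $\hat H(f,f)$ over $\F$. Put $\hat Df=\hat H(f^*,f)/\hat H(f^*,f^*)^{1/2}$ if $\hat H(f^*,f^*)>m^{-1/2}$, and $\hat Df=0$ otherwise.
\item Choose $\hat u$ to minimize $\sup_{f\in\F}|(R_1^u-R_0^u)f-\hat Df|$. This is a linear program.
\item Put $\hat v_{bl}=v(R_1^{\hat u},R_0^{\hat u})$.
\end{enumerate}

\begin{theorem}
Assume permuted blocks. For every $\pi$, uniformly over $\M_2$,
\[
\hat v_{bl}-v=O_p(m^{-1/(2p)}).
\]
The rule based on $\hat v_{bl}$ is valid on $\M_2$. Uniformly over the pairs with $v\ge v_0$ and $m\le n(v)$, it satisfies $\hat n/n(v)\to1$ in probability, and its power at $|\theta|=\delta$ tends to $1-\beta$. For $\pi\ne1/2$, no blinded estimator of $v$ has a faster uniform rate than $m^{-1/6}$.
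\end{theorem}

To first order, this rule chooses the sample size that one would choose knowing both groups. It needs only Conditions 1 and 2, which the test itself requires.

\section{Examples}

In these examples $\kappa$ is taken small enough for the regularity assumptions to hold.

\subsection{Identical survival curves and unequal allocation}

Let $\pi<1/2$, with no censoring before $\tau$. Let $V$ take values in $[0,\tau]$, with an atom at $\tau$, no other atom, and variance $s^2>0$. In the control group, let $U=V$. In the treatment group, let $U=V$ with probability $1-\eta$, and let $U$ be an independent copy of $V$ otherwise.

Conditions 1--5 hold and $S_1=S_0$. Since $q_1=q_0=b_0=s^2$ and $b_1=(1-\eta)s^2$,
\[
v=s^2\pi_0\eta(2-\pi_0\eta),\qquad B(P)=s^2\pi_1\eta(2-\pi_1\eta).
\]
As $\eta\to0$, the ratio $v/B(P)$ tends to $r$. This proves the last assertion of Theorem 1(c).

For $\pi=1/3$ and $\eta=1$ the ratio is $8/5$. At nearby alternatives, a trial planned from $B(P)$ for power $0.80$ at $\alpha=0.05$ has asymptotic power $0.60$. As $\eta\to0$ the power falls to $0.51$ for $r=2$ and to $0.37$ for $r=3$.

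Thus the formula stated in \cite{HU} for $\pi\neq1/2$ does not follow from Conditions 1--4. Its derivation (their Appendix D) infers that the conditional survival functions given $V$ merge from the fact that the marginal ones do. The formula is correct under the additional assumption $\|P_1-P_0\|\to0$, by Lemma 1.

\subsection{Censoring associated with a covariate}

Let $\pi=1/2$, and let $C$ be independent of $(T,Z)$ with median $t_C<\tau$. Let $S$ be a survival function with a continuous positive density on $[0,\tau]$ and $0<S(\tau)<1/2$. Take $S_z=S+(2z-1)\eta s$, where $s$ is continuously differentiable, $s(0)=0$, $s<0$ on $(0,t_C]$ and $\int_0^\tau s=0$. Early harm then offsets late benefit, and $\theta=0$. With $t_z$ the median of $T$ in group $z$, specify the joint law with $V$ by
\[
V=\sgn(T-t_Z)+2(2Z-1)\sgn(C-t_C).
\]
In each group $V$ is uniform on $\{\pm1,\pm3\}$ and determines both signs. Hence Conditions 1--4 hold, and $\Sigma=5$.

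Since $E(\phi_z\mid C,Z=z)=0$, identity \eqref{ipcw2} below gives $b_z=\Cov_z\{U,\sgn(T-t_z)\}$. This stays positive as $\eta\to0$. Direct calculation gives
\[
E\{\sgn(C-t_C)J(k)\mid Z=z\}=-\int_0^{t_C}kS_z\,d(1/G),
\]
while $\sgn(T-t_z)$ is uncorrelated with $J(k)$. Therefore
\[
\gamma=\int_0^{t_C}\frac{S_1S_0}{S}(\mu_1-\mu_0)\,d(1/G)
=2\eta\int_0^{t_C}\Big\{\int_t^\tau s-\frac{s(t)}{S(t)}\int_t^\tau S\Big\}\,d(1/G)(t).
\]
This is a positive multiple of $\eta$, whereas $\Gamma=O(\eta^2)$. By Theorem 1(a),
\[
v-B(P)=(2b\gamma+\gamma^2)/5-\Gamma>0
\]
for small $\eta>0$. So $B(P)$ can be too small under equal allocation. The rule based on $\hat v^*$ for $\M_3$ covers this case.

\subsection{A minimax sample size in closed form}

Take $\tau=1$ and $\pi=1/3$, with no covariates and no censoring. Let the pooled $U$ equal $1$ with probability $1/2$ and be uniform on $(0,1)$ otherwise. Then $B(P)=5/48$, and every pair with $\theta=0$ has $v=\{B(P)+\Var_1(U)\}/2$.

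Write $W=1-U$, $\rho=\Pr(Z=1\mid U)$ and $s=(2/3)^{1/2}$. The constraints are $Q\rho=1/3$ and $Q(\rho W)=1/12$, so maximizing $v$ amounts to maximizing $Q\{\rho W(W-s)\}$. Take $\rho=1$ on $\{W>s\}$, $\rho=0$ on $\{0<W\le s\}$, and $\rho=s-1/3$ on $\{W=0\}$. This choice meets the constraints and maximizes the integrand pointwise. It gives $\Var_1(U)=7/16-s^3/2$, and so
\[
v^*(P,0)/B(P)=(13-12s^3)/5\approx1.29 .
\]
A guarantee therefore needs $29\%$ more subjects than the pooled formula prescribes. The general bound in Theorem 3(d) would ask for $100\%$ more.

\section{Discussion}

Under equal allocation and Condition 5, the pooled formula of Hattori and Uno needs no local assumption, and it is minimax in the sense of Theorem 3. With unequal allocation, or with censoring related to the covariates, it can give too few subjects. The choice is then between a worst-case calculation and the use of blocks.

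Our results have limits. They are first-order asymptotic, and we report no simulations. Small pilots raise separate issues \cite{Maeda}, and the rate $m^{-1/6}$ suggests that the block rule needs a large pilot under unequal allocation. The lower bound in Theorem 3(c) concerns the augmented test and the stated classes of rules; it does not cover all sequential designs. For $\M_3$ we do not have an efficient algorithm for $\hat v^*$. We have also assumed that the pilot has the same censoring distribution as the final data.

Finally, block membership carries information about the contrast between the groups, as is known from the uncensored case \cite{Miller}. The rule in Section 4.2 never uses the treatment codes, but its intermediate quantities are informative. It should be run by a prespecified program that reports only the sample size.

\appendix

\section{Proof of Theorem 1}

Since $R\phi_R=0$, we may center $V$. Consider a law with independent $U$ and $C$, and put $\mu(t)=t+A(t)/S(t)$. Then $A/y=(\mu-t)/G$, $d\mu=(\mu-t)\,d\Lambda$ and $\mu(0)=\theta(R)$. Integration by parts gives
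\[
\phi_R=-\Delta\frac{\mu(X)-X}{G(X)}+\int_0^X\frac{d\mu}{G}
=\frac{\Delta X}{G(X)}+\frac{(1-\Delta)\mu(X)}{G(X)}-\int_0^X\mu\,d(1/G)-\theta(R).
\]
Also $J(1)=1-\Delta/G(X)$. We thus obtain the representations of Robins and Rotnitzky \cite{Robins}:
\begin{align}
\phi_R&=\Delta X/G(X)+J(\mu)-\theta(R)\label{ipcw1}\\
&=U-\theta(R)-\int_0^\tau\frac{U-\mu}{G}\,dM^C.\label{ipcw2}
\end{align}

Let $w_1,w_0>0$ sum to one, and let a subscript $w$ indicate evaluation at $P_w=w_1P_1+w_0P_0$. In $\M_3$, the times $U$ and $C$ are independent under $P_w$. Moreover $S_w=\sum_zw_zS_z$, $\mu_w=\sum_zw_zS_z\mu_z/S_w$, and the censoring law is $G$. By \eqref{ipcw1},
\[
\phi_w=\phi_z+(\theta_z-\theta_w)+J(\mu_w-\mu_z).
\]
Under $P_z$ the failure and censoring martingales are orthogonal. Hence the three terms on the right are orthogonal. In addition $P_zJ(k)^2=\int_0^\tau k^2S_z\,d(1/G)$. Square, integrate under $P_z$, and sum with weights $w_z$. This gives
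\begin{equation}\label{qw}
q(P_w)=\sum_zw_zq_z+w_1w_0\Big\{\theta^2+\int_0^\tau\frac{S_1S_0}{S_w}(\mu_1-\mu_0)^2\,d(1/G)\Big\}.
\end{equation}
Multiplying by $V$ instead, and using $P_zV=0$, gives
\begin{equation}\label{bw}
b(P_w)=\sum_zw_zb_z+\sum_zw_zP_z\{VJ(\mu_w-\mu_z)\}.
\end{equation}
Take $w_z=\pi_{1-z}$ and substitute in \eqref{v} to obtain (a).

Under Condition 5, $M^C$ remains a martingale when $(U,V)$ is added to the filtration at time zero. The last sum in \eqref{bw} therefore vanishes, which proves (b).

For (c), note that $\pi_{1-z}\le r\pi_z$. Hence
\[
v=\min_c\sum_z\pi_{1-z}P_z(\phi_z-c^TV)^2\le r\min_c\sum_z\pi_zP_z(\phi_z-c^TV)^2 .
\]
By \eqref{qw} and \eqref{bw} with $w_z=\pi_z$, the last minimum is at most $B(P)-\pi_1\pi_0\theta^2$. Sharpness was shown in Section 5.1. \qed

\section{Proof of Theorem 2}

Let $Q_z$ be the law of $(U,V)$ in group $z$. By \eqref{ipcw2} and the martingale property just used,
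\begin{equation}\label{var}
P_z(\phi_z-c^TV)^2=Q_zL(\theta_z,\mu_z,0,c)=\min_{a,k}Q_zL(a,k,0,c).
\end{equation}
The second equality holds because means minimize squared error and $Q_zV=0$.

The pairs in $\M_5(P,\theta)$ correspond to functions $0\le\rho(U,V)\le1$, through $\pi_1Q_1=\rho Q$ and $\pi_0Q_0=(1-\rho)Q$, subject to
\begin{equation}\label{constr}
Q(\rho\mid V)=\pi,\qquad Q\{(\rho-\pi)U\}=\pi_1\pi_0\theta,\qquad G(\tau)Q_z(U=\tau)\ge\kappa .
\end{equation}
Let $L_z$ be the expression inside the maximum in Theorem 2, and put
\begin{align*}
\mathcal L&=Q\{\rho L_1+(1-\rho)L_0\}-\lambda\pi_1\pi_0\theta\\
&=\sum_z\pi_{1-z}Q_zL(a_z,k_z,\nu_z,c)+Q[(\rho-\pi)\{\lambda U+g(V)\}]-\lambda\pi_1\pi_0\theta .
\end{align*}
Fix $\rho$. If a constraint in \eqref{constr} fails, the infimum of $\mathcal L$ over the other variables is $-\infty$, by the choice of $g$, $\lambda$ or $\nu_z$. Otherwise the infimum is $v$, by \eqref{var}. So $v^*(P,\theta)=\sup_\rho\inf\mathcal L$.

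Fan's minimax theorem \cite{Fan} allows the interchange of $\sup$ and $\inf$ for a function that is concave and upper semicontinuous on a compact convex set in its first argument, and convex in its second. Here $\{0\le\rho\le1\}$ is weak$^*$ compact in $L^\infty(Q)$. The function $\mathcal L$ is affine and weak$^*$ continuous in $\rho$, and convex in the other variables. After the interchange, pointwise maximization over $\rho$ gives the formula. The statement for $\pi=1/2$ follows from Theorem 1(b) and $v(P,P)=B(P)$. \qed

\section{Continuity and random sample sizes}

Below, $K_1,K_2,\dots$ depend only on $\tau,K,\kappa,\pi$ and the dimension of $V$.

\begin{lemma}
Consider laws $R_1,R_0$ of $O$, possibly discrete, with mixture $\bar R=\pi_1R_1+\pi_0R_0$. Suppose that $R_z(X=\tau)\ge\kappa/2$ and that the eigenvalues of $\Sigma(\bar R)$ are at least $\kappa/2$. On this set, $v$, $B(\bar R)$, \eqref{concave} and the functional defining $\hat\theta_{aug}$ are bounded and Lipschitz for the distance $\max_z\|R_z-R_z'\|$.

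The quantities constrained in \eqref{adm}, with $G$ and $M^C$ computed from $\bar R$, are Lipschitz uniformly in $x$ and $t$. For them only $\bar R(X=\tau)\ge\kappa/2$ is needed.
\end{lemma}

\begin{proof}
We have $V_j=K-\int_{-K}^KI(V_j\le s)\,ds$. So the first two moments of $V$ are Lipschitz in $R$. So are the functions $t\mapsto R\{gI(X\le t,\Delta=d)\}$ in the supremum norm, for $g=1$, $V_j$ or $I(V\le x)$. These functions have uniformly bounded variation.

Every functional listed is obtained from them by finitely many of the following operations: sums, products, taking left limits, division by a function bounded below, inversion of a matrix bounded below, Stieltjes integration and product integration. The denominators are bounded below because $G\ge y\ge y(\tau)$ and $s_{z0}\ge R_z(X=\tau)$ on $[0,\tau)$.

Each operation preserves uniform bounds on the supremum norm and the variation, and is Lipschitz in the supremum norm under such bounds. For Stieltjes integration, write
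\[
\int f\,dg-\int f'dg'=\int(f-f')\,dg+\int f'\,d(g-g')
\]
and integrate the last term by parts. For product integration, use the Duhamel equation \cite{Gill} and integrate by parts in the same way.
\end{proof}

\begin{lemma}
Under either randomization, the following hold uniformly over $\M_2$.

\noindent\textup{(i)} $\sup_{n\ge m}\|\PP_{z,n}-P_z\|=O_p(m^{-1/2})$.

\noindent\textup{(ii)} Let $v\ge v_0$ and $\tilde n\ge m$. Suppose that $\tilde n/n_0\to1$ in probability for a nonrandom $n_0$. Alternatively, under simple randomization, suppose that $\tilde n$ is a function of the first $m$ subjects and $\tilde n/m\to\infty$ in probability. Then the test with $\tilde n$ subjects rejects with probability
\[
E\,\Psi\{(\tilde n\pi_1\pi_0/v)^{1/2}\theta\}+o(1).
\]
\end{lemma}

\begin{proof}
Condition on the assignments. Outside an event of vanishing probability, the group proportions are uniformly close to $\pi_z$ for $n\ge m$.

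Let $\xi_j$ be $j$ times the centered empirical law of the first $j$ records of group $z$. The class $\F$ is a VC class, so $E\|\xi_j\|^2\le K_1j$ \cite[Theorem 2.14.1]{VW}. Since $\|\xi_j\|$ is a submartingale, Doob's inequality gives
\begin{equation}\label{doob}
E\max_{i\le j}\|\xi_i\|^2\le4K_1j .
\end{equation}
Summation over dyadic ranges of $j$ proves (i). With Lemma 1, it also shows that $\hat v\to v$ uniformly in $n\ge m$.

For (ii), first take $\tilde n=n$ nonrandom. Let hats denote evaluation at $\PP_{z,n}$. On $\{\hat y_z(\tau)>0\}$, the martingale representation of the Kaplan--Meier estimator \cite{FH} gives
\[
\hat\theta_z-\theta_z=-\int_0^\tau\frac{\hat S_z(t-)}{S_z(t)}\,\frac{A_z(t)}{\hat y_z(t)}\;\PP_{z,n}(dN-Y\,d\Lambda_z)(t).
\]
The integrand is predictable and converges uniformly to $A_z/y_z$. By Lenglart's inequality, $\hat\theta_z-\theta_z=\PP_{z,n}\phi_z+o_p(n^{-1/2})$. With $c=\Sigma^{-1}b$, Lemma 1 and Condition 1 then give
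\[
\hat\theta_{aug}-\theta=\sum_z(2z-1)\,\PP_{z,n}\{\phi_z-c^T(V-PV)\}+o_p(n^{-1/2}).
\]
The summands are independent, centered and bounded, and $n$ times the variance of the sum is $v/(\pi_1\pi_0)+o(1)$. The Berry--Esseen theorem proves (ii) in this case.

If $\tilde n/n_0\to1$, we use Anscombe's argument. On $\{|\tilde n-n_0|\le\eta n_0\}$, inequality \eqref{doob} applied to increments gives
\[
\|\PP_{z,\tilde n}-\PP_{z,n_0}\|=O_p\{(\eta/n_0)^{1/2}\}.
\]
Since $\eta$ is arbitrary, Lemma 1 shows that the two estimates differ by $o_p(n_0^{-1/2})$.

If $\tilde n/m\to\infty$, replace the first $m$ subjects by an independent copy. The new sample is independent of $\tilde n$, so the nonrandom case applies to it conditionally on $\tilde n$. The replacement changes the centered group sums by $O_p(m^{1/2})$ and the group sizes by at most $m$. It therefore changes $\PP_{z,\tilde n}$ by
\[
O_p(m^{1/2}/\tilde n+m/\tilde n^{3/2})=o_p(\tilde n^{-1/2}),
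\]
and Lemma 1 applies again.
\end{proof}

\section{Proof of Theorem 3}

We use two properties of the objective: it is Lipschitz, and it equals $v$ on $\M$. On $\M_5$ the objective \eqref{concave} has both, by Lemma 1, \eqref{ipcw2} and \eqref{var}. The proof therefore covers that version too.

\paragraph{Step 1: the model is described by linear constraints.}
Let $P$ be the blinded law of a pair in $\M$, and compute $G$ and $M^C$ from $P$. We claim that laws $R_1,R_0$ with mixture $P$ form a pair in $\M$ if and only if
\[
R_z(X=\tau)\ge\kappa\qquad\text{and}\qquad (R_1-R_0)f=0
\]
for all $f=I(V\le x)$ and $f=M^C(t)$. For $\M_5$ the latter functions are $I(V\le x)M^C(t)$.

Necessity follows from Condition 1 and the martingale property. Conversely, $PM^C(t)=0$ implies $R_zM^C(t)=0$, that is, $R_z(dN^C)=y_z\,d\Lambda_C$. Hence $d(y_z/G)=-R_z(dN)/G$. So $R_z(dN)/G$ is a probability law on $[0,\tau]$ with tail function $y_z/G$. A variable $U$ with this law and an independent $C$ with survival function $G$ reproduce the law of $(X,\Delta)$. We then draw $V$ from its conditional law given $(X,\Delta)$. For $\M_5$, make the same construction conditionally on $V$. The absence of atoms is inherited from $P$. This proves the claim.

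The construction also shows that $\theta=(R_1-R_0)\{\Delta X/G(X)\}$. Thus the pairs in $\M$ with blinded law $P$ form a convex set, on which $\theta$ is affine.

\paragraph{Step 2: $\hat v^*$ is an upper bound.}
Suppose $|\theta|\le\epsilon/2$. Modify the true assignments by a total amount $|\sum_iZ_i-m\pi|=O_p(m^{1/2})$, so that they sum to $m\pi$. The resulting $u$ satisfies $\|R_z^u-P_z\|=O_p(m^{-1/2})$. By Step 1, Lemma 1 and $\epsilon\sqrt m\to\infty$, it is admissible with probability tending to one. Hence, uniformly,
\begin{equation}\label{upper}
\hat v^*\ge v-O_p(m^{-1/2}).
\end{equation}

\paragraph{Step 3: $\hat v^*$ is concentrated.}
Let $\mathcal G$ be the set of samples for which $\PP_m(X=\tau)\ge\kappa-\epsilon/2$ and the eigenvalues of $\Sigma(\PP_m)$ are at least $\kappa/2$. Its probability tends to one uniformly. On $\mathcal G$, the constant assignment $u\equiv\pi$ satisfies every constraint in \eqref{adm} with slack at least $\epsilon/2$.

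Take two samples in $\mathcal G$ that differ in $j$ records, and let $u$ be optimal for the first. By Lemma 1, $u$ violates the constraints for the second by at most $K_2j/m$. Put
\[
s=\min\{1,2K_2j/(m\epsilon)\}.
\]
The constraints are affine in $u$, so $(1-s)u+s\pi$ is admissible for the second sample. By Lemma 1 its objective differs from the first optimum by at most $K_3(j/m+s)$. By symmetry, the two values of $\hat v^*$ differ by at most $K_4j/(m\epsilon)$.

Thus $\hat v^*$ is Lipschitz on $\mathcal G$ for the Hamming distance. Extend it to all samples with the same constant. By the Efron--Stein inequality \cite[Theorem 3.1]{BLM}, the extension has variance at most $K_4^2/(m\epsilon^2)$, which tends to zero. So $\hat v^*=\bar v+o_p(1)$ uniformly, for nonrandom numbers $\bar v$ that may depend on $P$ and $m$.

\paragraph{Proof of (a) and (d).}
If $|\theta|\le\epsilon/2$, then \eqref{upper} gives $\bar v\ge v-o(1)$. Lemma 2(ii) applies with $n_0=\max\{m,\lceil n(\bar v)\rceil\}$. The rejection probability is therefore $\alpha+o(1)$ when $\theta=0$, and at least $\Psi\{x_\beta(\bar v/v)^{1/2}\}-o(1)$ when $|\theta|\ge\delta$.

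If $|\theta|>\epsilon/2$, then $\sqrt m|\theta|\to\infty$. By Lemmas 1 and 2(i), the power tends to one for any sample size of at least $m$. This proves (a).

Part (d) follows from Lemma 2(ii) in the same way, because $rB(\PP_m)=rB(P)+o_p(1)$ and $rB(P)\ge v$.

\paragraph{Proof of (b).}
The blinded sample has the same distribution under every pair in $\M(P,0)$. Applying \eqref{upper} to nearly maximizing pairs gives $\hat v^*\ge v^*(P,0)-o_p(1)$.

For the reverse inequality, note that for every $\eta>0$ the class $\F$ is covered by finitely many brackets of sets with $P$-width at most $\eta$. Let $\mathcal A$ be a countable algebra that generates the Borel sets and contains such brackets for $\eta=1,1/2,1/3,\dots$. Almost surely, $\PP_m(E)\to P(E)$ for every $E\in\mathcal A$. Fix such a realization, and let $u_m$ be maximizers.

Every subsequence has a further subsequence along which $R_z^{u_m}(E)$ converges for all $E\in\mathcal A$. Since $\pi_zR_z^{u_m}\le\PP_m$, the limit is dominated by $P/\pi_z$. It is therefore countably additive and extends to a law $R_z$, and $\pi_1R_1+\pi_0R_0=P$. The brackets give $\|R_z^{u_m}-R_z\|\to0$.

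By Lemma 1, the constraints \eqref{adm} pass to the limit with $\epsilon=0$. By Step 1, $(R_1,R_0)\in\M(P,0)$. Hence $\hat v^*\to v(R_1,R_0)\le v^*(P,0)$ along the subsequence, which proves (b).

\paragraph{Proof of (c).}
The hypothesis forces $v^*(P,0)>0$. Choose a pair in $\M(P,0)$ whose variance $v'$ exceeds $(1-\eta)v^*(P,0)$. Mix it with the given pair of difference $\theta'\ne0$, giving the latter weight $\delta/|\theta'|$. By Step 1, the mixture lies in $\M$, has blinded law $P$ and satisfies $|\theta|=\delta$. By Lemma 1, its variance tends to $v'$. The distribution of $\tilde n$ depends only on $P$. By Lemma 2(ii), the power is at most
\[
\Psi\big[x_\beta\{(1-\eta)v^*(P,0)/v'\}^{1/2}\big]+o(1),
\]
and the first term is less than $1-\beta$. \qed

\section{Proof of Theorem 4}

Given the assignments, $f(O_i)-Pf$ has mean $(Z_i-\pi)Df$. Within a block, the numbers $x_i=Z_i-\pi$ satisfy
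\[
\sum x_i=0,\qquad \sum x_i^2=\ell\pi_1\pi_0,\qquad \sum x_i^3=\ell\pi_1\pi_0(1-2\pi).
\]
The sum of $x_ix_j$ over distinct indices is therefore $-\sum x_i^2$, and the sum of $x_ix_jx_k$ over distinct indices is $2\sum x_i^3$. It follows that, for distinct subjects in one block,
\[
E\prod_{j=1}^p\{f_j(O_{i_j})-Pf_j\}=\omega_p\prod_{j=1}^pDf_j,\qquad\omega_p\ne0 .
\]
The blocks are independent and identically distributed. These products form a bounded class with polynomial uniform covering numbers, and $\|\PP_m-P\|=O_p(m^{-1/2})$. So \cite[Theorem 2.14.1]{VW} gives
\[
e:=\sup_{f_1,\dots,f_p\in\F}\Big|\hat H(f_1,\dots,f_p)-\prod_jDf_j\Big|=O_p(m^{-1/2}).
\]

If $p=3$, the inequality $|x-y|^3\le4|x^3-y^3|$ gives $\|\hat D-D\|\le(4e)^{1/3}=O_p(m^{-1/6})$.

If $p=2$, we have $\|D\|^2\le\hat H(f^*,f^*)+e$. When $\hat D$ is set to zero, this gives $\|\hat D-D\|=O_p(m^{-1/4})$. Otherwise put $h=\hat H(f^*,f^*)^{1/2}>m^{-1/4}$, and choose $s=\pm1$ with $sDf^*\ge0$. Then $|sDf^*-h|\le e/h$ and $\|D\|\le h+e^{1/2}$, so
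\[
\|\hat D-sD\|\le\frac eh+\frac{(h+e^{1/2})\,e}{h^2}=O_p(m^{-1/4}).
\]

The true assignment vector is a candidate for $u$, and it gives $\|R_1^u-R_0^u-D\|=O_p(m^{-1/2})$. When $\pi=1/2$, its complement is also a candidate and approximates $-D$. Hence the minimizer satisfies
\[
\|R_1^{\hat u}-R_0^{\hat u}-sD\|=O_p(m^{-1/(2p)}),
\]
where $s=1$ if $p=3$. Now
\[
R_z^{\hat u}=\PP_m+(z-\pi)(R_1^{\hat u}-R_0^{\hat u}),\qquad P_z=P+(z-\pi)D .
\]
So $(R_1^{\hat u},R_0^{\hat u})$ is within $O_p(m^{-1/(2p)})$ of the true pair, up to an exchange of the groups when $\pi=1/2$. In that case $v$ is symmetric in the groups. Lemma 1 gives the stated rate. Lemma 2(ii), with $n_0=\max\{m,\lceil n(v)\rceil\}$, gives the statements on sample size, level and power.

For the lower bound, let $\pi\ne1/2$. Take $P$ with no censoring before $\tau$, with $V$ independent of $U$, and with $U$ having a positive density on $(0,\tau)$ and mass $\kappa$ at $\tau$. Choose a bounded function $g(U)$ with
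\[
g(\tau)=0,\qquad Pg=P(gU)=0,\qquad P(gU^2)\ne0 .
\]
For small $\eta$, the pairs $P_z^\pm=\{1\pm\eta(z-\pi)g\}P$ belong to $\M_2$. Their variances are
\[
v^\pm=\Var(U)\pm\eta(1-2\pi)P(gU^2).
\]
The density of one blinded block with respect to $P^{\otimes\ell}$ is
\[
E\prod_{i=1}^\ell\{1\pm\eta(Z_i-\pi)g(U_i)\},
\]
where the expectation is over the assignments. The term linear in $\eta$ vanishes, and the even terms agree for the two signs. The two densities thus differ by $O(\eta^3)$ and are bounded away from zero. The squared Hellinger distance between the two laws of the pilot is therefore $O(m\eta^6)$.

Take $\eta$ to be a small multiple of $m^{-1/6}$. The total variation distance is then at most $1/2$. So every estimator errs by at least $|v^+-v^-|/2$, which is of order $m^{-1/6}$, with probability at least $1/4$ under one of the two pairs. \qed

\end{document}
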